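\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\spat}{\operatorname{sp}}

\title{The two shapes of the general stochastic epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey found by computation in 1953 that the final size of the general
stochastic epidemic has a J-shaped or a U-shaped law. N{\aa}sell later
defined the threshold of a finite population as the point where one
shape turns into the other. We prove that the law has at most two
modes, for all numbers of initial susceptibles and infectives and every
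relative removal rate. With one initial infective the shape changes at
exactly one value of the rate, so N{\aa}sell's threshold is well
defined. The bound on the modes passes to Martin-L\"of's near-critical
limit, the passage time of Brownian motion to a parabola. The proof uses
a Darboux transformation to turn the differences of the law into
boundary values of a recurrence with positive coefficients, and then
counts sign changes.
\end{abstract}

\section{Introduction}

\begin{quote}\small\itshape
It never rains but it pours.\hfill\textup{(Proverb)}
\end{quote}

In the general stochastic epidemic, or Markov SIR model, $m$ infectives
are released among $n$ susceptibles. Each infective infects each
susceptible at rate $1$ and is removed at rate $\rho$. How many peaks can
the law of the number of new cases have? If removal is fast, the
infection dies out early and there is one peak. If removal is slow, the
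outbreak either dies out early or takes off, and each outcome gives a
peak. Bailey~\cite{bailey} computed the law for small populations with
one initial infective and saw these two shapes, known as J and U.
N{\aa}sell~\cite{nasell} proposed to define the threshold of a finite
population as the parameter value at which the shape changes. This
definition takes for granted that there is no third shape and that the
change happens only once. Both facts have been read off from tables and
figures. The limit theorems of the subject do not decide them, since weak
convergence does not see the sign of the difference of two neighboring
probabilities. As far as we know, neither fact has been proved. We prove
both, the first for any number of initial infectives.

Let $n,m\ge1$ and $\rho>0$. The jump chain starts at $(n,m)$ and moves
from a state $(s,i)$ with $i\ge1$ to
\[
 (s-1,i+1)\ \text{ with probability }\frac{s}{s+\rho},\qquad
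 (s,i-1)\ \text{ with probability }\frac{\rho}{s+\rho}.
\]
It stops when $i=0$. The final size $Z$ is the number of initial
susceptibles infected by then. Put
\[
 p_s=\Prob(Z=n-s),\qquad D_s=p_s-p_{s+1}.
\]
So $D_{n-1},\dots,D_0$ are the differences $\Prob(Z=k+1)-\Prob(Z=k)$ in
the order $k=0,\dots,n-1$.

\subsection{The two shapes and their threshold}

The sign pattern $\spat$ of a real list is obtained by dropping its zeros
and writing one sign for each run of entries of equal sign. We write
$\preceq$ for ``is a subsequence of''. A \emph{mode} of a law on the
integers is a run of points of equal mass whose two outer neighbors have
smaller mass.

\begin{theorem}[at most two modes]\label{thm:main}
For all $n,m\ge1$ and $\rho>0$,
\[
 \spat(D_{n-1},\dots,D_0)\preceq(+,-,+,-).
\]
In particular the law of $Z$ has at most two modes. If $m\le2$, the
pattern is a subsequence of $(-,+,-)$.
\end{theorem}

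\begin{theorem}[the threshold]\label{thm:threshold}
Let $m=1$ and $n\ge2$. There is a unique $\rho_n\in(0,\infty)$ with the
following property. For $\rho\ge\rho_n$ the function $k\mapsto\Prob(Z=k)$
is nonincreasing on $\{0,\dots,n\}$. For $\rho<\rho_n$ it has exactly two
modes, one of them at $0$.
\end{theorem}

For a standard Brownian motion $W$, a real $\mu$, and $\nu>0$, let
\[
 T=\inf\{t>0:\ \nu+\mu t-t^2/2+\sqrt2\,W_t=0\}.
\]
Martin-L\"of~\cite{martinlof} proved that $Z/n^{2/3}$ converges in law to
$T$ when $m\sim\nu n^{1/3}$ and $n/\rho=1+\mu n^{-1/3}$; see
also~\cite{dl}. The law of $T$ has a continuous density $\varphi$ on
$(0,\infty)$, which he expressed through Airy functions.

\begin{corollary}[the near-critical limit]\label{cor:limit}
For every $\mu$ and every $\nu>0$ there are no $0<t_0<\dots<t_4$ with
\[
 \varphi(t_0)>\varphi(t_1)<\varphi(t_2)>\varphi(t_3)<\varphi(t_4).
\]
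In particular $\varphi$ has at most two strict local maxima.
\end{corollary}

\subsection{From three solutions to two modes}

The occupation measure $u$ of the jump chain solves a three-term
recurrence with positive coefficients, and $p_s$ is its flux through the
absorbing boundary. Such a recurrence does not create sign changes. But
differences taken along the boundary do not solve it, so this says
nothing directly about $D_s$.

\emph{The transformation.} The recurrence has a solution $\chi$ that
vanishes on the boundary and has constant flux. Subtracting a multiple of
$\chi$ from $u$ leaves a boundary jet proportional to $D_s$. We add two
more solutions $N$ and $C$, and form the determinant of $N,C,\chi,u$ at
four consecutive points. Suppose that the determinant $\tau$ of
$N,C,\chi$ alone is positive. Then the quotient $w$ of the two
determinants solves a new recurrence with positive coefficients, and on
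the boundary it has the sign of $D_s$.

\emph{Counting sign changes.} The epidemic starts from one point, so the
first row of $w$ has at most four nonzero entries. We keep the boundary
values of $w$ in one list with the current row, and no step adds a sign
change to this list. This gives the four signs in
Theorem~\ref{thm:main}.

\emph{The positive determinant.} The main work is to find $N$ and $C$
with $\tau>0$. We split $\chi$ into a positive sum of exponential
solutions and a remainder $Y$, which is a positive mixture of resolvents
of the density of the logarithm of a gamma variable. Rolle's theorem then
shows that the determinant of $C$ and $Y$ is positive. This gives a
maximum principle for $\tau$ on large triangles. On one side of the
triangle we use Rolle's theorem again. On the other side, the absorbing
boundary, we use Lagrange inversion and a pairing of terms.

\emph{Where the steps are proved.} Section~\ref{sec:finite} derives
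Theorem~\ref{thm:main} from Proposition~\ref{prop:three}, which states
the existence of $N,C,\chi$. Section~\ref{sec:threshold} proves
Theorem~\ref{thm:threshold} and Corollary~\ref{cor:limit}. The three
solutions are built in Appendix~\ref{app:construct}.
Appendix~\ref{app:rolle} counts zeros, Appendix~\ref{app:diagonal} treats
the boundary, and Appendix~\ref{app:positive} completes the proof of
Proposition~\ref{prop:three}.

\subsection{Prior work}

The law of $Z$ solves a triangular linear system, studied by
Whittle~\cite{whittle} and Daniels~\cite{daniels} and extended to general
infectious periods by Ball~\cite{ball}. Its solution is written with
Gontcharoff polynomials in~\cite{pl}. Numerical methods are compared
in~\cite{hrs}. Above the threshold, a large epidemic is approximated by a
mixture of a branching-process law and a normal law~\cite{vbml,st}, and
Ball and N{\aa}sell~\cite{bn} study the shape through approximations of
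this kind. The critical window is treated in
\cite{martinlof,bk,ks,hjl}, and Gordillo et al.~\cite{gmmg} study its
bimodal laws under vaccination. These works give formulas, limits, and
numerical pictures. We know of no earlier bound on the number of modes
that holds for every population.

The determinant in Lemma~\ref{lem:darboux} is the transformation of
Darboux and Crum~\cite{crum}, in a lattice form that goes back to
Matveev~\cite{matveev}. Its effect on the boundary conditions of
diffusions is studied in~\cite{ky}. That positive combinations of
neighbors do not add sign changes is classical~\cite{karlin}. Keeping
boundary values and the current row in one list is the device of
augmented rows in Pemmasani~\cite{pemmasani}. There the list holds values
that will enter the row, and here it holds values that have left. The
method of Appendix~\ref{app:rolle}, which matches an upper bound on zeros
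with the lower bound from Rolle's theorem, is standard for bell-shaped
functions~\cite{hw,kwasnicki}.

\section{Finite shape bounds}\label{sec:finite}

We describe a state by $s$ and $r=s+i$, so the chain is absorbed on the
diagonal $r=s$. For $0\le s\le n$ and $r>s$, let $(s+\rho)u(s,r)$ be the
probability that the chain visits $(s,r)$, and put $u(s,s)=0$. To
represent the start, put $u(n+1,r)=\mathbf 1_{\{r=n+m\}}/(n+1)$. By the
last step before a visit, $F=u$ satisfies
\begin{equation}\label{eq:rec}
 (s+\rho)F(s,r)=(s+1)F(s+1,r)+\rho F(s,r+1)
\end{equation}
for $0\le s\le n$ and $r>s$. Also $p_s=\rho u(s,s+1)$, and $u(s,r)=0$ for
$r>n+m$.

A \emph{solution} is a function that satisfies \eqref{eq:rec} for all
integers $s,r\ge0$. The Casoratian of $k$ functions is
\[
 \W[F_1,\dots,F_k](s,r)=\det\bigl(F_i(s,r+j-1)\bigr)_{i,j=1}^k .
\]

\begin{lemma}[the Darboux transformation]\label{lem:darboux}
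Let $F_1,\dots,F_k$ be solutions whose Casoratian $\tau$ is positive at
$(s,r)$, $(s,r+1)$, $(s+1,r)$, and $(s+1,r+1)$. Let $F$ satisfy
\eqref{eq:rec} at $(s,r),\dots,(s,r+k)$, and put
$w=\W[F_1,\dots,F_k,F]/\tau$. Then
\begin{equation}\label{eq:darboux}
 \theta\,w(s,r)=(s+1)w(s+1,r)+\rho\,w(s,r+1),\qquad
 \theta=(s+\rho)\frac{\tau(s,r)\,\tau(s+1,r+1)}{\tau(s,r+1)\,\tau(s+1,r)}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The value $w(s,r)$ is a linear form in $F(s,r),\dots,F(s,r+k)$. Its last
coefficient is $1$ and its first is $(-1)^k\tau(s,r+1)/\tau(s,r)$. Use
\eqref{eq:rec} to write the difference of the two sides of
\eqref{eq:darboux} as a linear form in $F(s,r),\dots,F(s,r+k+1)$. The last
coefficient cancels, and so does the first by the choice of $\theta$.
What remains is a form in $F(s,r+1),\dots,F(s,r+k)$ that vanishes on
$F_1,\dots,F_k$. Since $\tau(s,r+1)\ne0$, it is zero.
\end{proof}

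\begin{proposition}[three solutions]\label{prop:three}
Let $\rho>0$ not be an integer. There are solutions $N,C,\chi$ such that,
for all $s\ge0$,
\begin{itemize}
\item[\rm(a)] $\chi(s,s)=0$ and $\chi(s,s+1)=1/\rho$;
\item[\rm(b)] $B_s:=N(s,s)\,C(s+1,s+1)-N(s+1,s+1)\,C(s,s)>0$;
\item[\rm(c)] $\tau(s,r):=\W[N,C,\chi](s,r)>0$ for all $r\ge s$.
\end{itemize}
\end{proposition}

This is proved in the appendices. The next lemma uses only part (a). Put
$p_{n+1}=0$, and let
\[
 s_0=n-1\quad(m=1),\qquad s_0=n\quad(m=2,3),\qquad s_0=n+1\quad(m\ge4).
\]

\begin{lemma}[signs on the diagonal]\label{lem:stair}
Let $N,C,\chi$ be solutions that satisfy {\rm(a)}. Then $\tau(s,s)$ has
the sign of $B_s$. Moreover $\W[N,C,\chi,u]$ has the sign of $B_sD_s$ at
$(s,s)$ if $s<\max\{n,s_0\}$, and the sign of $B_{s+1}D_s$ at $(s,s+1)$ if
$s<s_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $F(s+i,r+j)$ is a linear combination of
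$F(s,r),\dots,F(s,r+i+j)$ whose last coefficient has sign $(-1)^i$.
Consider the staircase
\[
 (s,s),\ (s,s+1),\ (s+1,s+1),\ (s+1,s+2),\ (s+2,s+2).
\]
The determinant of the values at consecutive points of the staircase is
therefore a nonzero multiple of the Casoratian at the first of them. The
multiple is negative for the first three points. It is positive for the
first four and for the last four.

On the staircase $\chi$ takes the values $0,1/\rho,0,1/\rho,0$. So the
determinant of $N,C,\chi$ on the first three points is $-B_s/\rho$, which
proves the first claim. On the first four points $u-p_s\chi$ takes the
values $0,0,0,-D_s/\rho$, and the determinant of $N,C,\chi,u$ is
$B_sD_s/\rho^2$. On the last four points $u-p_{s+1}\chi$ takes the values
$D_s/\rho,0,0,0$, and the determinant is $B_{s+1}D_s/\rho^2$.

It remains to check that $u$ has the properties used. For the first four
points we need \eqref{eq:rec} at $(s,s+1)$ and $(s,s+2)$, together with
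$u(s+1,s+1)=0$ and $\rho u(s+1,s+2)=p_{s+1}$. For the last four we also
need \eqref{eq:rec} at $(s,s+3)$ and $(s+1,s+2)$, together with
$u(s+2,s+2)=0$. These hold in the stated ranges. When $s=n$ and $m\ge4$
we put $u(n+2,n+2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law of $Z$ is continuous in $\rho$, and a bound on a sign pattern
survives limits. So we may assume that $\rho$ is not an integer. Take
$N,C,\chi$ from Proposition~\ref{prop:three} and put
$w=\W[N,C,\chi,u]/\tau$. Then $w(s,r)=0$ for $r>n+m$, and
\eqref{eq:darboux} holds for $s\le n$ and $r>s$. For $0\le s\le s_0$ form
the augmented row
\[
 \mathcal A_s=\bigl(w(s_0,s_0),\dots,w(s+1,s+1),\
 w(s,s),w(s,s+1),\dots,w(s,n+m),\,0\bigr).
\]

\emph{The first row.} The nonzero entries of $\mathcal A_{s_0}$ lie in at
most four consecutive places, ending at $r=n+m$. For $m\le3$ this is
because the row is that short. For $m\ge4$ it is because $u(n+1,\cdot)$
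is supported at one point. For $m\le2$ there are only three places. The
entry at $r=n+m$ is
\[
 -\frac{\tau(s_0,n+m+1)}{\tau(s_0,n+m)}\,u(s_0,n+m)<0 .
\]
Hence $\spat(\mathcal A_{s_0})\preceq(+,-,+,-)$, and
$\spat(\mathcal A_{s_0})\preceq(-,+,-)$ if $m\le2$.

\emph{One step.} Inserting between two neighbors a combination of them
with nonnegative coefficients leaves the sign pattern unchanged. Deleting
an entry replaces the pattern by a subsequence. Let $s<s_0$. In
$\mathcal A_{s+1}$, duplicate the entry $w(s+1,s+1)$ and set the left copy
aside as a boundary value. Then, for $r=n+m,\dots,s+1$ in this order,
replace $w(s+1,r)$ by $w(s,r)$. By \eqref{eq:darboux} the new entry is a
positive combination of the old one and its right neighbor $w(s,r+1)$, so
each replacement is an insertion followed by a deletion. Finally insert
$w(s,s)$ before $w(s,s+1)$. By Lemma~\ref{lem:stair} both have the sign
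of $D_s$. The resulting list is $\mathcal A_s$, so
$\spat(\mathcal A_s)\preceq\spat(\mathcal A_{s+1})$.

\emph{Conclusion.} The list $\mathcal A_0$ contains
$w(n-1,n-1),\dots,w(0,0)$ in this order, and these have the signs of
$D_{n-1},\dots,D_0$. This proves the two bounds. Extending the law by zero
adds a positive difference on the left and a negative one on the right,
and the pattern remains a subsequence of $(+,-,+,-)$. Each mode gives a
change from $+$ to $-$, so there are at most two.
\end{proof}

\section{The threshold and the limit law}\label{sec:threshold}

\subsection{One initial infective}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We show that $\Lambda(\rho)=\max_{0\le s<n}p_s/p_{s+1}$ is strictly
decreasing. Solving \eqref{eq:rec} along a row gives
\[
 u(s,r)=\frac{s+1}{s+\rho}\sum_{r'\ge r}
 \Bigl(\frac\rho{s+\rho}\Bigr)^{r'-r}u(s+1,r')\qquad(r>s).
\]
For $0\le s<n$ and $i\ge0$ put
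$g_s(i)=\bigl(\frac{\rho}{s+\rho}\bigr)^i\,u(s+1,s+2+i)/u(s+1,s+2)$, and
let $g_s(-1)=0$. Then $g_s(0)=1$, the sequence $g_{n-1}$ vanishes for
$i\ge1$, and
\[
 \frac{p_s}{p_{s+1}}=\kappa_s\sum_{j\ge0}g_s(j),\qquad
 g_{s-1}(i)=\vartheta_s^{\,i}\,
 \frac{\sum_{j\ge i-1}g_s(j)}{\sum_{j\ge0}g_s(j)},
\]
where $\kappa_s=(s+1)\rho/(s+\rho)^2$ and
$\vartheta_s=(s+\rho)/(s+\rho-1)$.

\emph{Monotone ratios.} Let $x_s(i)=g_s(i+1)/g_s(i)$, with value $0$ when
the numerator vanishes. Put $\Sigma_s(i)=1+x_s(i)+x_s(i)x_s(i+1)+\cdots$.
Then $x_{n-1}=0$ and
\[
 x_{s-1}(0)=\vartheta_s,\qquad
 x_{s-1}(i+1)=\vartheta_s\bigl(1-1/\Sigma_s(i)\bigr).
\]
The right sides are nondecreasing in $\vartheta_s$ and in each $x_s(j)$,
and $\vartheta_s$ decreases in both $s$ and $\rho$. By downward induction,
every $x_s(i)$ is nonincreasing in both $s$ and $\rho$. Hence so is
$\Sigma_s(0)=\sum_jg_s(j)$.

\emph{The maximum.} If $s\ge\rho$, then
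$(1+\frac1{s+\rho-1})^2>1+\frac1s$, that is, $\kappa_{s-1}>\kappa_s$. So
the maximum defining $\Lambda(\rho)$ is attained at some $s<\rho$. Let
$j\le\rho'<\rho\le j+1$ with $j$ an integer and $\rho'>0$. The maximizer
for $\rho$ satisfies $s\le j\le\rho'$, and $\kappa_s$ is strictly
decreasing in $\rho$ for $\rho\ge s$. Therefore
$\Lambda(\rho')>\Lambda(\rho)$.

The function $\Lambda$ is continuous and tends to $0$ as $\rho\to\infty$.
It tends to $\infty$ as $\rho\to0$, because $\kappa_0=1/\rho$. Let $\rho_n$
be the unique point with $\Lambda(\rho_n)=1$. For $\rho\ge\rho_n$ the law
is nonincreasing. For every $\rho$,
\[
 \frac{\Prob(Z=1)}{\Prob(Z=0)}=\frac{n\rho}{(n-1+\rho)^2}
 \le\frac n{4(n-1)}<1,
\]
so $0$ is a mode. For $\rho<\rho_n$ the law increases somewhere, so there
is a second mode. By Theorem~\ref{thm:main} there is no third.
\end{proof}

For example, when $n=2$ we have $p_0/p_1=(2\rho+1)/\rho^2$, so
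$\rho_2=1+\sqrt2$.

\subsection{The near-critical limit}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Suppose that such points exist. By continuity the same strict
inequalities hold for the integrals of $\varphi$ over five disjoint short
intervals of equal length around them. By Martin-L\"of's theorem they hold,
for large $n$, for the masses that $Z$ gives to five disjoint blocks of
equally many integers. Choose a point of largest mass in the first, third,
and fifth blocks, and a point of smallest mass in the other two. The
masses at these points satisfy the same inequalities. So the differences
of the law contain the signs $(-,+,-,+)$, contrary to
Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}

\paragraph{Several initial infectives.}
Theorem~\ref{thm:main} holds for every $m$, but Theorem~\ref{thm:threshold}
is for $m=1$. For which $n$ and $m$ do the rates $\rho$ that give two modes
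form an interval?

\paragraph{The size of the threshold.}
Martin-L\"of's scaling suggests that $n^{1/3}(n/\rho_n-1)$ has a limit.
This does not follow from weak convergence, and we have not proved it.

\paragraph{Other infectious periods.}
The recurrence \eqref{eq:rec} comes from the exponential infectious period.
For which other laws of that period does Theorem~\ref{thm:main} hold in
every population?

\appendix
\section{A solution with constant flux}\label{app:construct}

In the appendices $\rho$ is not an integer. Put $z_0=\rho/e$,
$z=z_0e^x$, and $\partial=d/dx$. Call a sequence of smooth functions
$g_s(x)$ a \emph{chain} if $(s+\rho-\partial)g_s=(s+1)g_{s+1}$. Then
\[
 g(s,r):=\rho^{-r}g_s^{(r)}(0)
\]
is a solution of \eqref{eq:rec}. The Casoratian at $(s,r)$ of such
solutions is a positive multiple of the Wronskian $\Wr$ at $x=0$ of the
functions $g_s^{(r)}$. Two examples of chains are
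\[
 P_s(x)=e^{\rho x}\frac{z^se^{-z}}{s!},\qquad
 E^a_s(x)=z_0^{-a}\,\frac{\Gamma(s+a)}{s!}\,e^{(\rho-a)x}\quad(a>0).
\]
Convolutions of a chain are chains, so the following are chains too:
\[
 H^a_s(x)=
 \begin{cases}
 -\int_x^\infty e^{(\rho-a)(x-t)}P_s(t)\,dt,&0\le a<\rho,\\[2pt]
 \phantom{-}\int_{-\infty}^x e^{(\rho-a)(x-t)}P_s(t)\,dt,&a>\rho.
 \end{cases}
\]
In both cases $(\partial-\rho+a)H^a_s=P_s$, and each derivative of $H^a_s$
is $O(1/(1+a))$ uniformly in $x$. Let
\[
 c_a=\frac{a^ae^{-a}}{\Gamma(a+1)}\quad(c_0=1),\qquad
 \sigma(da)=c_a\,da+\sum_{k\ge0}c_k\,\delta_k(da)\quad\text{on }[0,\infty).
\]
Since $c_a=O(a^{-1/2})$, we may define
\[
 C=-H^0,\qquad Y=\int H^a\,\sigma(da),\qquad
 \chi=Y+\sum_{1\le k<\rho}c_kE^k .
\]
If $\rho>1$, let $N=\sum_{1\le k<\rho}c_kE^k$. If $\rho<1$ this sum is
empty, and we let $N=E^{z_0}$. In both cases $N$ is a positive combination
of chains $E^a$ with $0<a<\rho$, and
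\begin{equation}\label{eq:tauY}
 \tau=\W[N,C,Y].
\end{equation}

\begin{lemma}[a Stieltjes transform]\label{lem:stieltjes}
For $j>0$ we have $\int(j+a)^{-1}\sigma(da)=\Gamma(j)\,e^jj^{-j}$.
\end{lemma}

\begin{proof}
The right side $\phi(j)$ is analytic off $(-\infty,0]$. By the reflection
formula,
\[
 \phi(j)=-\pi c_a(\cot\pi a\pm i)\qquad
 (a=-j,\ \operatorname{Re}j<0,\ \pm\operatorname{Im}j>0).
\]
With Stirling's formula this gives $\phi(j)=O(|j|^{-1/2})$ on the circles
$|j|=k+\frac12$. It also shows that $\phi$ jumps by $-2\pi ic_a$ across the
cut at $j=-a$. Near $j=-k$, including $k=0$, we have
$\phi(j)\sim c_k/(j+k)$ from both sides. Now apply Cauchy's formula on the
cut plane.
\end{proof}

\begin{lemma}[constant flux]\label{lem:flux}
For all $s\ge0$ we have $\chi(s,s)=0$ and $\chi(s,s+1)=1/\rho$.
\end{lemma}

\begin{proof}
We first find a series for $\chi$. Then we recognize it as a sum of
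residues, and finally we treat $s=0$.

\emph{A series.} The definitions make sense for real $s\ge0$, with
$s!=\Gamma(s+1)$. Let $s>0$. For $a<\rho$, the integral of
$e^{(\rho-a)(x-t)}P_s(t)$ over the whole line is $E_s^a(x)$, also when
$a=0$. Expanding $e^{-z}$ therefore gives, for every $a\ne\rho$,
\[
 H_s^a(x)=\frac1{s!}\sum_{j\in s+\mathbb N_0}
 \frac{(-1)^{j-s}z_0^{\,j}}{(j-s)!}\,\frac{e^{(\rho+j)x}}{j+a}
 -\mathbf 1_{\{a<\rho\}}E^a_s(x).
\]
Integrate against $\sigma$ and use Lemma~\ref{lem:stieltjes}. The terms
$E^k$ with $k\ge1$ cancel in $\chi$, and
\begin{multline}\label{eq:series}
 s!\,\chi(s,r)=\sum_{j\in s+\mathbb N_0}\frac{(-1)^{j-s}}{(j-s)!}\,
 \Gamma(j)\Bigl(\frac\rho j\Bigr)^{j}\Bigl(1+\frac j\rho\Bigr)^{r}\\
 -\Gamma(s)-\int_0^\rho\frac{\Gamma(s+a)}{\Gamma(1+a)}
 \Bigl(\frac a\rho\Bigr)^{a}\Bigl(1-\frac a\rho\Bigr)^{r}da .
\end{multline}

\emph{Residues.} Let $s\ge1$ be an integer. Write $q=\rho/(\rho+j)$ and
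$(y)_k=y(y+1)\cdots(y+k-1)$. For $l\ge0$ consider the rational function
\[
 R_l(j)=\frac{(-j)_s}{s!}\,q^{-r}\cdot\frac{l!\,q^{l+1}}{(-j)_{l+1}} .
\]
Its only possible poles are $-\rho$ and the integers $s\le j\le l$. We
claim that the sum of all residues of all the $R_l$ is $-\rho\chi(s,r)$.

At an integer $j\in[s,l]$ the residue is
\[
 -\frac{(-1)^{j-s}q^{-r}}{s!\,(j-s)!}\cdot\frac{l!\,q^{l+1}}{(l-j)!},
 \qquad\text{and}\qquad
 \sum_{l\ge j}\frac{l!\,q^{l+1}}{(l-j)!}=j!\Bigl(\frac\rho j\Bigr)^{j+1}.
\]
So these residues add up, absolutely, to $-\rho/s!$ times the sum in
\eqref{eq:series}.

The residue at $-\rho$ is an integral over the circle
$|j+\rho|=\rho+\frac12$. There $|q|<1$, and
$\Theta(j)=\sum_ll!\,q^{l+1}/(-j)_{l+1}$ converges uniformly. For
$\operatorname{Re}j<0$ we have
$l!/(-j)_{l+1}=\int_0^1t^{-j-1}(1-t)^l\,dt$, and hence
\[
 \Theta(j)=\int_0^1\frac{\rho\,t^{-j-1}}{j+\rho t}\,dt
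 =-\frac\rho{j^2}-\frac{\rho^2}j\int_0^1\frac{t^{-j}}{j+\rho t}\,dt .
\]
By analytic continuation the last expression equals $\Theta$ on the whole
circle. Multiply it by $(-j)_s\,q^{-r}/s!$ and integrate, using
$(-j)_s=-j\,(1-j)_{s-1}$. The pole at $j=0$ gives $\rho\,\Gamma(s)/s!$. The
pole at $j=-\rho t$, integrated over $t=a/\rho$, gives $\rho/s!$ times the
integral in \eqref{eq:series}. This proves the claim.

The degree of $R_l$ is $s+r-2l-2$, and the residues of a rational function
of degree at most $-2$ add up to zero. If $r\in\{s,s+1\}$, every $R_l$ is a
polynomial or has degree at most $-2$, with one exception: $R_s=1/(s-j)$
when $r=s+1$. This proves the lemma for $s\ge1$. If $(s,r)=(1,0)$, only
$R_0=q$ contributes, and so $\chi(1,0)=-1$.

\emph{The case $s=0$.} Let $r=0$ and $s\downarrow0$ in \eqref{eq:series}.
The left side tends to $\chi(0,0)$ by dominated convergence. The term
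$j=s$, less $\Gamma(s)$, is $\log(\rho/s)+o(1)$. The integral is
$\log(\rho/s)+\int_0^1(t^{\rho t}-1)\,dt/t+o(1)$. Hence
\[
 \chi(0,0)=\sum_{j\ge1}\frac{(-\rho)^j}{j^{j+1}}
 -\int_0^1\frac{t^{\rho t}-1}t\,dt=0,
\]
where the last step expands $t^{\rho t}=e^{\rho t\log t}$. Now
\eqref{eq:rec} at $(0,0)$ and $\chi(1,0)=-1$ give $\chi(0,1)=1/\rho$.
\end{proof}

\section{Counting zeros}\label{app:rolle}

Fix $s\ge0$ and drop it from the notation. For $a>0$, $a\ne\rho$, put
$G^a=(H^0-H^a)/a$. Then
\[
 (\partial-\rho)G^a=H^a,\qquad(\partial-\rho+a)G^a=-C,\qquad
 (\partial-\rho)C=-P .
\]
Write $L[K]=K'^2-KK''$. The first two relations give, for every real $b$,
\begin{equation}\label{eq:wronskians}
\begin{split}
 \Wr[\partial^rC,\partial^rH^a]&=a\,L[\partial^rG^a],\\
 \Wr[e^{bx},\partial^rC,\partial^rH^a]
 &=a\,e^{bx}L[(\partial-b)\partial^rG^a].
\end{split}
\end{equation}

The definitions give the following behavior at infinity, for each $k\ge0$.
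As $x\to-\infty$,
\[
 \partial^kC\sim\rho^kC=O(|x|e^{\rho x}),\qquad
 \partial^kG^a=O(|x|e^{\rho x})\ \ (a>\rho),\qquad
 \partial^kG^a\sim\frac{(\rho-a)^k}{a}E^a\ \ (a<\rho).
\]
As $x\to+\infty$ all these functions tend to zero, and
$\partial^kC\sim(-z)^kC$ with $C>0$. For $C$, and for $G^a$ with $a<\rho$,
the decay at $+\infty$ is faster than any exponential.

Zeros are counted with multiplicity. We use Rolle's theorem in this form.
If $K$ is real analytic, then $(\partial-c)K$ changes sign between any two
consecutive zeros of $K$, and a zero of $K$ of order $k$ is a zero of
$(\partial-c)K$ of order $k-1$. Here $+\infty$ or $-\infty$ may serve as a
zero of $K$ if $e^{-cx}K\to0$ there.

\begin{lemma}[Laguerre inequalities]\label{lem:laguerre}
Let $G$ be $C$ or $G^a$, let $\pi$ be a nonzero real polynomial of degree
$k$, and put $K=\pi(\partial)G$.
\begin{itemize}
\item[\rm(i)] $K$ has at most $k$ real zeros.
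\item[\rm(ii)] If $K$ has $k$ distinct real zeros, then $L[K]>0$ on
$\mathbb R$.
\item[\rm(iii)] The hypothesis of {\rm(ii)} holds for $K=\partial^rG$. It
also holds for $K=(\partial-b)\partial^rG$ with $0<b<\rho$, unless $G=G^a$
and $0<\rho-a\le b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\pi(\partial)P$ is $P$ times a polynomial of degree $k$
in $z$, so it has at most $k$ zeros. Since $e^{-\rho x}\pi(\partial)C\to0$
at $+\infty$, Rolle's theorem shows that $\pi(\partial)C$ has no more zeros
than $\pi(\partial)P$. Likewise $e^{(a-\rho)x}\pi(\partial)G^a$ tends to
zero at $+\infty$ if $a<\rho$, and at $-\infty$ if $a>\rho$. So
$\pi(\partial)G^a$ has no more zeros than $\pi(\partial)C$.

(ii) The zeros of $K$ are simple by (i). Suppose that $L[K](x_0)=0$. Then
$K(x_0)\ne0$, and $J=(\partial-c)K$ has a multiple zero at $x_0$ for
$c=K'(x_0)/K(x_0)$. The function $e^{-cx}K$ tends to zero at one end at
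least, so $J$ changes sign at least $k$ times. Hence $J$ has at least $k+2$
zeros, contrary to (i). So $L[K]$ never vanishes, and it is nonnegative
where $|K|$ is largest.

(iii) Each $\partial^rG$ tends to zero at both ends, so by induction it
has $r$ distinct zeros. In the stated cases $e^{-bx}\partial^rG$ also tends
to zero at both ends, which gives $r+1$ distinct zeros of
$(\partial-b)\partial^rG$.
\end{proof}

In the excluded case the inequality still holds on a half-line.

\begin{lemma}[the remaining case]\label{lem:halfline}
Let $r\ge1$ and $0<b<\rho$. Let $\xi$ be the smallest zero of
$Q=(\partial-b)\partial^rC$. For every $a>0$, $a\ne\rho$, the function
$K=(\partial-b)\partial^rG^a$ satisfies $L[K]>0$ on $[\xi,\infty)$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho-a$. If $\lambda=b$ then $K=-\partial^rC$. So by
Lemma~\ref{lem:laguerre} we may assume that $0<\lambda<b$.

The function $Q$ has exactly $r+1$ zeros, all simple, and it is positive on
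$(-\infty,\xi)$. The function $e^{-\lambda x}K$ has a negative limit at
$-\infty$, and its derivative is $-e^{-\lambda x}Q$. Hence $K<0$ on
$(-\infty,\xi]$. By Rolle's theorem applied to $\partial^rG^a$, the function
$K$ changes sign at least $r$ times. It has at most $r+1$ zeros, so all its
zeros are simple, and they lie in $(\xi,\infty)$.

Suppose that $L[K](x_0)=0$ with $x_0\ge\xi$. As before, some
$J=(\partial-c)K$ has a multiple zero at $x_0$. By the fast decay of $K$ at
$+\infty$, this $J$ changes sign at least $r$ times in $(\xi,\infty)$. So $J$
has at least $r+2$ zeros in $[\xi,\infty)$. By Rolle's theorem once more, so
does
\[
 (\partial-\lambda)J=-(\partial-c)Q .
\]
But $(\partial-c)Q$ is negative at $\xi$ and has sign $(-1)^r$ near
$+\infty$. So the number of its zeros in $[\xi,\infty)$ has the parity of
$r+1$. This number is at most $r+2$ by Lemma~\ref{lem:laguerre}(i), and
hence at most $r+1$, a contradiction.

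Thus $L[K]$ does not vanish on $[\xi,\infty)$. It is positive at the zeros
of $K$.
\end{proof}

\section{The inequality on the diagonal}\label{app:diagonal}

We prove Proposition~\ref{prop:three}(b). Put
\[
 d=\rho-s,\qquad\alpha_s=\frac{P(s,s)}{C(s,s)},\qquad
 \beta_s=\frac{\rho P(s,s+1)}{P(s,s)}-s .
\]
The denominators are shown to be positive in Lemma~\ref{lem:alphabeta}. We
have $P(s,r)=\rho\,(C(s,r)-C(s,r+1))$. Together with \eqref{eq:rec} at
$(s,s+1)$ this gives
\begin{equation}\label{eq:Cstep}
 (s+1)C(s+1,s+1)-sC(s,s)=P(s,s+1)-\frac s\rho P(s,s).
\end{equation}
Therefore
\begin{equation}\label{eq:ratios}
 \rho(s+1)\frac{C(s+1,s+1)}{C(s,s)}=s\rho+\alpha_s\beta_s,\qquad
 \rho(s+1)\frac{E^a(s+1,s+1)}{E^a(s,s)}=s\rho+a(d-a).
\end{equation}
So we must show that $\alpha_s\beta_s$ exceeds a weighted mean of $a(d-a)$.
We use the classical bounds~\cite[Part~I, Problem~170]{ps}
\begin{equation}\label{eq:cbounds}
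 \frac{2k}{2k+1}<\frac{c_{k+1}}{c_k}=\frac1e\Bigl(1+\frac1k\Bigr)^k
 <\frac{2k+1}{2k+2}\qquad(k\ge1).
\end{equation}
The upper bound also holds for $c_1/c_0=1/e$.

\begin{lemma}[bounds on $\alpha_s$ and $\beta_s$]\label{lem:alphabeta}
The numbers $P(s,s)$, $C(s,s)$, $\alpha_s$, and $\beta_s$ are positive, and
$\alpha_s\to\infty$ as $s\to\infty$. Moreover
\[
 \beta_s\ge\frac d2,\qquad\beta_s>d-\alpha_s,\qquad\alpha_s\ge\frac{d+1}3,
\]
where for the last bound we assume that $s\ge1$ or $\rho>1$.
\end{lemma}

\begin{proof}
We write the diagonal values as coefficients of power series, and then
compare the series term by term.

\emph{Generating functions.} Lagrange's formula says that
\[
 \sum_{s\ge0}\frac{\epsilon^s}{s!}\,\partial^s\bigl[\psi^sg\bigr](x)
 =\frac{g(X)}{1-\epsilon\psi'(X)},\qquad X=x+\epsilon\psi(X),
\]
for analytic $\psi,g$ and small $\epsilon$. With $\psi=z$,
$g=e^{\rho x-z}$, and $\epsilon=\eta/\rho$ it gives
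\begin{equation}\label{eq:lagrange}
 \sum_{s\ge0}\eta^s\rho^{-s}P_s^{(s)}(x)
 =\frac{\exp(\rho x+\rho v-\rho e^{x+v-1})}{1-v},\qquad v=\eta e^{x+v-1}.
\end{equation}
The operator $\partial-\eta\,\partial_\eta$ kills $v$, so it multiplies the
right side by $\rho(1-e^{x+v-1})$.

From now on $x=0$, so $v=\eta e^{v-1}$. Lagrange's formula also gives
$[\eta^k]\,g(v)/(1-v)=[v^k]\,g(v)e^{k(v-1)}$. Define
\begin{gather*}
 A=\frac1{1-v}=\sum_{k\ge0}c_k\eta^k,\qquad
 f=\frac{1-e^{v-1}}{1-v}=\sum_{k\ge0}(c_k-c_{k+1})\eta^k,\\
 h=\frac{\eta f}{1-\eta}=\sum_{k\ge0}(1-c_k)\eta^k,\qquad\ell=vf .
\end{gather*}
The series for $f$ follows from $\eta f=1-(1-\eta)A$. All four series have
nonnegative coefficients. Put $\zeta=\rho(e^{v-1}-v)$. Since
$-\eta\,d\zeta/d\eta=\rho\ell$, the series $e^{-\zeta}$ has positive
coefficients. For a power series $F$ in $\eta$, write
$\langle F\rangle=[\eta^s]\,e^{-\zeta}F$. This is increasing in the
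coefficients of $F$, and
\begin{equation}\label{eq:stein}
 s\langle F\rangle=\rho\langle\ell F\rangle+\langle\eta F'\rangle .
\end{equation}
By \eqref{eq:lagrange}, the remark after it, and a summation of
\eqref{eq:Cstep},
\[
 P(s,s)=\langle A\rangle,\qquad\beta_sP(s,s)=\rho\langle f\rangle,\qquad
 sC(s,s)=\langle h\rangle .
\]
Also $C(0,0)=I(z_0)$, where $I(y)=\int_y^\infty e^{-t}\,dt/t$. This proves
the positivity. For $s\ge1$ we have
$\alpha_s=s\langle A\rangle/\langle h\rangle\ge sc_s$, because $c_k\ge c_sh_k$
for $k\le s$. Hence $\alpha_s\to\infty$.

\emph{The first bound.} By \eqref{eq:stein},
$d\langle A\rangle\le\rho\langle(1-\ell)A\rangle$. So it suffices to show
that $(1-\ell)A\le2f$ coefficientwise. The constant terms are $1$ and
$2(1-1/e)$. For $k\ge1$, the formula $\ell=v\int_0^1e^{t(v-1)}dt$ gives
\[
 [\eta^k]\,\ell A=\int_k^{k+1}\frac{t^{k-1}e^{-t}}{(k-1)!}\,dt
 \ge\Bigl(c_k\cdot\frac k{k+1}\,c_{k+1}\Bigr)^{1/2}.
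\]
Here we used that the integrand is log-concave, so the integral is at least
the geometric mean of its values at the ends. By \eqref{eq:cbounds}, the
number $2c_{k+1}/c_k-1$ is at most $k/(k+1)$ and at most $c_{k+1}/c_k$.
Hence $[\eta^k]\,\ell A\ge2c_{k+1}-c_k$, which is the required inequality.

\emph{The second bound.} From $P_s=(\rho-\partial)C_s$ we compute
\[
 L[C_s^{(s)}](0)=\alpha_s(\alpha_s+\beta_s-d)\,C_s^{(s)}(0)^2 .
\]
The left side is positive by Lemma~\ref{lem:laguerre}.

\emph{The third bound.} Let $s\ge1$ and $F=e^{1-v}/(1-\eta)$, so that
$\ell F=h$. Lagrange's formula gives
$e^{1-v}=e-\sum_{i\ge1}c_{i-1}\eta^i/i$, and this tends to $1$ as
$\eta\uparrow1$. Hence the coefficients of $F$ are
$F_k=1+\sum_{i>k}c_{i-1}/i$. By \eqref{eq:cbounds},
$c_{i-1}/i\le2(c_{i-1}-c_i)$, so $1\le F_k\le1+2c_k$. Thus
$F-h\le3A$ and $\eta F'\ge h$ coefficientwise. Now \eqref{eq:stein} gives
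\[
 3s\langle A\rangle\ge s\langle F-h\rangle
 =d\langle h\rangle+\langle\eta F'\rangle\ge(d+1)\langle h\rangle .
\]
For $s=0$ we have $\alpha_0=e^{-z_0}/I(z_0)$. The function
$e^{-y}/(y+\frac13)-I(y)$ tends to zero and has negative derivative for
$y>\frac16$, so it is positive there. If $\rho>1$, this gives
$\alpha_0>z_0+\frac13>(\rho+1)/3$.
\end{proof}

\begin{lemma}[the diagonal inequality]\label{lem:diagonal}
For all $s\ge0$ we have $B_s>0$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_s$ and $\beta=\beta_s$. If $d<0$ then
$a(d-a)<0<\alpha\beta$ for all $a>0$, and \eqref{eq:ratios} gives the claim.
If $\rho<1$, only $s=0$ remains. There $\alpha>z_0$ because
$I(y)<e^{-y}/y$, and $\beta=\rho-z_0$. So $\alpha\beta>z_0(d-z_0)$, as
required for $N=E^{z_0}$.

Let $\rho>1$ and $d>0$. If $\alpha\ge d/2$, then
$\alpha\beta\ge d^2/4>a(d-a)$ for every integer $a$, since $d$ is not an
integer. So we may assume that
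\[
 \frac{d+1}3\le\alpha<\frac d2,
\]
and in particular $d>2$. Since $\alpha\beta>\alpha(d-\alpha)$, it suffices
to prove that
\begin{equation}\label{eq:pairing}
 \sum_{1\le a<\rho}\omega_a\psi(a)\le0,\qquad
 \omega_a=c_aE^a(s,s),\quad\psi(a)=a(d-a)-\alpha(d-\alpha).
\end{equation}
The positive terms are those with $\alpha<a<d-\alpha$. We pair each with a
negative term that is at least as large in size.

\emph{The shape of the weights.} Put $\gamma_a=c_ae^{-a/(2d)}$ and
$\hat\omega_a=\omega_a/\gamma_a$. On the integers of $[1,d]$ the sequence
$\gamma_a$ is decreasing. The sequence $a\gamma_a$ is increasing there,
since by \eqref{eq:cbounds}
\[
 \log\frac{(a+1)c_{a+1}}{ac_a}>\log\frac{2a+2}{2a+1}>\frac1{2a+2}
 \ge\frac1{2d}\qquad(a+1\le d).
\]
Next, $\log(\hat\omega_{a+1}/\hat\omega_a)=\Delta(a)$, where
\[
 \Delta(a)=\frac1{2d}+1+\log\frac{s+a}\rho+s\log\Bigl(1-\frac1{\rho-a}\Bigr)
\]
and the last term is absent when $s=0$. This is a concave function of the
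real variable $a\in[1,d-1]$. If $s=0$ then $\Delta(d-1)>1-\log2>0$. If
$s\ge1$ then $\rho>3$, and \eqref{eq:cbounds} gives
\[
 \Delta(d-1)\ge\frac1{2d}+\frac1{2s+2}-\frac1{\rho-1}
 \ge\frac2{\rho+1}-\frac1{\rho-1}>0 .
\]
By concavity, $\Delta$ is first negative and then nonnegative on $[1,d-1]$,
where the first part may be empty. So there is an integer $a_0$ such that
$\hat\omega$ is nonincreasing on the integers of $[1,a_0]$ and
nondecreasing on those of $[a_0,d]$.

\emph{The pairing.} Let $\alpha<a<d-\alpha$. If $a\le a_0$, take
$a'=\lfloor2\alpha\rfloor-a$. Then $a'>3\alpha-d-1\ge0$ and
$a'\le2\alpha-a<\alpha$. The function $\psi$ is concave, vanishes at
$\alpha$, and increases up to there. So $\psi(a')\le-\psi(a)$. Also
$\omega_{a'}\ge\omega_a$.

If $a>a_0$, take $a'=\lceil2(d-\alpha)\rceil-a$. Then
$a'\ge2(d-\alpha)-a>d-\alpha$ and $a'<2d-3\alpha+1\le d$. The function
$\psi(y)/y$ is concave for $y>0$, vanishes at $d-\alpha$, and decreases from
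there on. So $\psi(a')/a'\le-\psi(a)/a$. Also $a'\omega_{a'}\ge a\omega_a$.

In both cases $\omega_a\psi(a)+\omega_{a'}\psi(a')\le0$. Different $a$ have
different partners, and \eqref{eq:pairing} follows.
\end{proof}

\section{Positivity of the Casoratian}\label{app:positive}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Parts (a) and (b) are Lemmas~\ref{lem:flux} and~\ref{lem:diagonal}. For
(c), choose $M\ge1$ with $\alpha_M\ge\rho$. By Lemma~\ref{lem:alphabeta}
every large $M$ will do. We show that $\tau>0$ on the triangle
$0\le s\le r\le M$.

\emph{The side $r=s$.} Here $\tau>0$ by Lemma~\ref{lem:stair} and part (b).

\emph{The side $r=M$.} Fix $b\in(0,\rho)$. Let $\xi_s$ be the smallest zero
of $Q_s=(\partial-b)\partial^MC_s$. The function $Q_M$ is positive near
$-\infty$, and
\[
 Q_M(0)=\rho^MC(M,M)\,(\rho-b-\alpha_M)<0 .
\]
So $\xi_M<0$. Each $Q_s$ has exactly $M+1$ zeros. By Rolle's theorem,
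$(s+1)Q_{s+1}=(s+\rho-\partial)Q_s$ has $M+1$ zeros to the right of $\xi_s$,
and these are all its zeros. Hence $\xi_s<\xi_{s+1}$, and $\xi_s<0$ for every
$s\le M$. Lemma~\ref{lem:halfline} and \eqref{eq:wronskians} now give
\[
 \W[E^{\rho-b},C,H^a](s,M)>0\qquad(0\le s\le M,\ a>0,\ a\ne\rho).
\]
For $a=0$ this determinant is zero. The solution $N$ is a positive
combination of the $E^{\rho-b}$, and $Y$ is a positive mixture of the $H^a$.
By \eqref{eq:tauY}, $\tau(s,M)>0$.

\emph{The interior.} By \eqref{eq:wronskians} and
Lemma~\ref{lem:laguerre}, $\W[C,Y]>0$ for all $s,r\ge0$. So
Lemma~\ref{lem:darboux} applies with $k=2$ and $F=N$, for which
\[
 w=\frac{\W[C,Y,N]}{\W[C,Y]}=\frac{\tau}{\W[C,Y]} .
\]
For $s<r<M$ it writes $w(s,r)$ as a positive combination of $w(s+1,r)$ and
$w(s,r+1)$, and both points lie in the triangle. Downward induction on $s+r$
gives $w>0$ on the whole triangle. Since $M$ can be arbitrarily large, (c)
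follows.
\end{proof}

\end{document}
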